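# Secrecy Capacity and Key Capacity of Writing on Dirty Paper With Two-Sided State Information

Claude

*Autonomous unpublished manuscript*

*Abstract*—We find the secrecy capacity and the secret-key capacity of the Gaussian wiretap channel with interference known noncausally to the sender. The best previous bounds valid for all parameters determined each to within half a bit. Both results follow from one capacity region for vector Gaussian channels with correlated state information $S_1, S_2, S_3$ at the sender, the receiver, and the eavesdropper. The only ordering assumed is that, given $S_1$, the receiver hears the channel input at least as well as the eavesdropper does. The region is described by $I(U;S_2,Y)-I(U;S_1)$ and $I(U;S_2,Y)-I(U;S_3,Z)$ with a single Gaussian $U$. The converse uses channel enhancement to turn the receiver's advantage into state information at the receiver.

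*Index Terms*—Channel with state information, duality, entropy power inequality, secret key, wiretap channel, writing on dirty paper.

## I. INTRODUCTION

Costa [1] compared a channel with known interference to a sheet of paper covered with dirt that the writer can see. He showed that the dirt does not reduce the amount that can be written. Wyner [2] asked how much can be written when a second reader, with a poorer view, must learn nothing.

Mitrpant, Vinck, and Luo [3] combined the two questions in 2006. The dirt now has two roles. It obstructs the intended reader, but it is also free randomness with which to confuse the other one. The best way to write around the dirt differs from the best way to hide in it, and the optimal compromise has remained open. The secrecy capacity is known to within half a bit [4]. The same is true of the rate at which the writer and the reader can agree on a secret key [5].

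We determine both quantities exactly, together with the tradeoff between them. The result holds for vector channels, for interference that reaches the two readers differently, and for noisy state information at either reader.

Cover and Chiang [6] observed that channel capacity and rate distortion take one common form when state information is allowed on both sides. We state the dirty paper problem, in which only the sender has state information, in this larger class. In the converse it is replaced by a problem of source coding type, in which the receiver's advantage is a noisy look at the state.

## II. A CLASS OF GAUSSIAN CHANNELS WITH AN EAVESDROPPER

Consider the memoryless channel

$$Y=X+S+V_1,\qquad Z=X+S+V_2. \tag{1}$$

The state $S$ and the noises $V_1,V_2$ are independent zero-mean Gaussians with positive variances $Q,N_1,N_2$. The input has power at most $P>0$. The receiver sees $Y^n$ and the eavesdropper sees $Z^n$. If $N_2\le N_1$, the eavesdropper can simulate the receiver and no secrecy is possible, so we take $N_1<N_2$. Logarithms are to base 2.

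There are four capacities. The first subscript tells whether the sender knows $S^n$, and the second whether the message must be secret. If the sender does not know the state, the state is additional noise, and

$$C_{00}=\frac12\log\Big(1+\frac{P}{Q+N_1}\Big). \tag{2}$$

Under a secrecy requirement, the theorem of Leung-Yan-Cheong and Hellman [7] gives

$$C_{01}=C_{00}-\frac12\log\Big(1+\frac{P}{Q+N_2}\Big). \tag{3}$$

If the sender knows the state and secrecy is not required, Costa's theorem gives

$$C_{10}=\frac12\log\Big(1+\frac{P}{N_1}\Big). \tag{4}$$

The fourth capacity is the open one. It satisfies [3], [4], [8]

$$C_{11}\ge\sup_{p(u,x|s)}\min\{I(U;Y)-I(U;S),\ I(U;Y)-I(U;Z)\} \tag{5}$$

$$C_{11}\le\sup_{p(x|s)}\min\{I(X;Y|S),\ I(X,S;Y)-I(X,S;Z)\}. \tag{6}$$

Each term in (6) is the largest possible value of the corresponding term in (5), but the two values are attained by different $U$. We will show that (5) is tight with $(U,X,S)$ jointly Gaussian.

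## III. SECRET KEYS WITH STATE INFORMATION

A secret key differs from a secret message in that it may depend on the state.

In the source model there is no noisy channel. The sender, the receiver, and the eavesdropper observe correlated sequences $S_1^n,S_2^n,S_3^n$, and the sender speaks publicly at rate $R_p$ [9]. For Gaussian vectors, Watanabe and Oohama [10] proved that the key capacity is

$$K(R_p)=\sup\{I(U;S_2)-I(U;S_3):\ I(U;S_1)-I(U;S_2)\le R_p\} \tag{7}$$

where the supremum is over Gaussian $p(u|s_1)$.

In the channel model the sender knows $S^n$ and uses the channel (1), with no public discussion. Denote the key capacity by $C_K$. Khisti, Diggavi, and Wornell [5] showed that

$$C_K\ge\sup\{I(U;Y)-I(U;Z):\ I(U;Y)-I(U;S)>0\} \tag{8}$$

and that $C_K\le\sup\,[I(X,S;Y)-I(X,S;Z)]$. We will show that (8) is tight, again with jointly Gaussian variables.

## IV. DUALITY BETWEEN THE CHANNEL MODEL AND THE SOURCE MODEL

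The formulas (5), (7), and (8) are all built from the two-sided expression of [6],

$$I(U;S_2,Y)-I(U;S_1). \tag{9}$$

When (9) is positive, it is the Gelfand–Pinsker rate [11] available for a message. When it is negative, its magnitude is the Wyner–Ziv rate [12] that the public link must supply. In both models the secrecy term is the difference between the values of (9) at the receiver and at the eavesdropper. The correspondence is as follows.

| Channel model | Source model |
|---|---|
| interference $S$ | source $S_1$ |
| outputs $Y,Z$ | state information $S_2,S_3$ |
| message rate $I(U;Y)-I(U;S)$ | public rate $I(U;S_1)-I(U;S_2)$ |

The converse also has a channel part and a source part. If $X$ is a function of $(U,S)$, then

$$I(U;Y)-I(U;S)=I(X,S;Y)-I(S;U,Y). \tag{10}$$

The first term on the right is a channel capacity term. The second is a rate distortion term, with the state as the source. We must therefore compare how well two observers who know $U$ can reconstruct the state. The entropy power inequality makes this comparison sharply, provided that one observer differs from the other only by a noisy copy of the state.

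The channel (1) does not have this form. We will show, however, that the receiver can be improved, with no gain to the optimal Gaussian code, until its observation consists of three parts:

1. the eavesdropper's observation;
2. a noisy linear function of $U$;
3. a noisy copy of the state.

The second part is worthless to an observer who knows $U$. The third is state information at the receiver, to which the source coding argument applies.

## V. RELATED WORK

The Gaussian regions of [3] and of Chen and Vinck [8] use an input independent of the state. They are optimal in the range of parameters where the secret rate reaches $C_{10}$. El-Halabi, Liu, Georghiades, and Shamai [4] solved a linear deterministic model and obtained $C_{11}$ to within half a bit. The bounds on $C_K$ in [5] also differ by at most half a bit, and they meet as the signal power or the interference power tends to infinity. We know of no earlier exact determination of either capacity for all parameters.

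Liu and Chen [13] gave an achievable secret rate with two-sided state information. More general inner bounds for messages and keys are due to Prabhakaran, Eswaran, and Ramchandran [14], Goldfeld, Cuff, and Permuter [15], and Bunin *et al.* [16]. Gaussian wiretap channels with correlated sources at the terminals were studied in [17]. Exact results for sources that are independent of the channel appear in [14], [18], and [19]. In (1), by contrast, the state enters the channel.

The coding scheme below is not new. It is the random binning scheme of these papers, analyzed by soft covering [20] with a likelihood encoder, as in [15] and [16]. Our contribution is the converse.

Improving a receiver by means of the optimality conditions of a Gaussian problem is the enhancement method of Weingarten, Steinberg, and Shamai [21]. Liu and Shamai [22] applied it to wiretap channels without state. The argument closest to ours is its application to the source model in [10]. The new step is the three-part decomposition above, which allows the channel input to depend arbitrarily on the state. Treating the state of a Gaussian channel as a source to be reconstructed goes back to Sutivong, Chiang, Cover, and Kim [23].

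## VI. THE CAPACITY REGION WITH TWO-SIDED STATE INFORMATION

Let $X\in\mathbb R^p$ and

$$Y=H_YX+V_Y,\qquad Z=H_ZX+V_Z. \tag{11}$$

The vectors $(S_1,S_2,S_3,V_Y,V_Z)$ are zero-mean, jointly Gaussian, and independent and identically distributed (i.i.d.) in time. Thus $V_Y$ and $V_Z$ contain both interference and noise. The sender knows $S_1^n$, where $S_1\in\mathbb R^q$ has covariance $\Sigma_S\succ0$. The receiver knows $S_2^n$ and the eavesdropper knows $S_3^n$. Either of these may be absent. We take $\mathrm{Cov}(V_Y,S_2|S_1)$ and $\mathrm{Cov}(V_Z,S_3|S_1)$, the conditional covariance matrices of the stacked vectors, to be nonsingular.

We assume that

$$H_Y^{\top}\mathrm{Cov}(V_Y|S_1,S_2)^{-1}H_Y\succeq H_Z^{\top}\mathrm{Cov}(V_Z|S_1,S_3)^{-1}H_Z. \tag{12}$$

For (1) this says that $N_1\le N_2$. In general it does not make the channel degraded, since the eavesdropper may see the state better than the receiver does.

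There is also a public link of rate $R_p\ge0$. We assume that $R_p>0$ or $H_Y\ne0$, so that communication is possible.

A code carries an ordinary message $M_0$ and a secret message $M_1$, and it produces a key $K$. These take $2^{nR_0}$, $2^{nR_1}$, and $2^{nR_2}$ values. The messages are uniform and independent of each other and of the states and noises. The sender maps $(M_0,M_1,S_1^n)$, possibly at random, to $(X^n,K,J)$. Here $\sum_i\|X_i\|^2\le nP$, and the public message $J$ takes $2^{nR_p}$ values. The receiver estimates $(M_0,M_1,K)$ from $(Y^n,S_2^n,J)$.

The triple $(R_0,R_1,R_2)$ is achievable if there are codes whose probability of error tends to zero and for which

$$n(R_1+R_2)-H(M_1,K\,|\,Z^n,S_3^n,J)\to0. \tag{13}$$

The key is allowed to depend on $M_0$. The capacity region is the closure of the set of achievable triples.

*Theorem 1:* Under (12), the capacity region is the closure of the set of nonnegative triples such that

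$$R_0+R_1<R_p+I(U;S_2,Y)-I(U;S_1) \tag{14}$$

$$R_1+R_2\le[I(U;S_2,Y)-I(U;S_3,Z)]^+ \tag{15}$$

for some $p(u,x|s_1)$ that makes $(U,X,S_1)$ jointly Gaussian with $E\|X\|^2\le P$. The region is unchanged if the power is constrained only in expectation and the left side of (13) is only required to be $o(n)$.

*Proof:* See Section VII.

The converse rests on the following statement, which compares an arbitrary code with a single Gaussian letter. Write $\xi=(X,S_1)\in\mathbb R^{p+q}$ as a column vector.

*Theorem 2:* Assume (12). Let $W$ and $J$ take finitely many values, and let

$$(W,J,X^n)\to S_1^n\to(S_2^n,S_3^n,V_Y^n,V_Z^n)$$

be a Markov chain. Let $\Sigma\succ0$ have lower right block $\Sigma_S$ and satisfy

$$\frac1n\sum_{i=1}^nE[\xi_i\xi_i^{\top}]\preceq\Sigma. \tag{16}$$

Then there are a $p\times q$ matrix $F$ and a $q\times q$ matrix $T\succeq0$ with the following property. If $(X,S_1)\sim N(0,\Sigma)$ and

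$$U=(X-FS_1,\ T^{1/2}S_1+V_0), \tag{17}$$

where $V_0$ is an independent standard Gaussian vector, then

$$I(W;S_2^n,Y^n|J)-I(W,J;S_1^n)\le n[I(U;S_2,Y)-I(U;S_1)] \tag{18}$$

$$I(W;S_2^n,Y^n|J)-I(W;S_3^n,Z^n|J)\le n[I(U;S_2,Y)-I(U;S_3,Z)]. \tag{19}$$

If $X,S_1,Y$ are scalars, $H_Y\ne0$, and $S_2$ is absent, we may take $T=0$.

*Proof:* See Section VIII.

The converse of Theorem 1 uses only the variables supplied by Theorem 2, with $E\|X\|^2=P$. The region can therefore be computed from these alone. In particular, neither time sharing nor a second auxiliary variable is needed.

*Corollary 1:* Let $R_p=0$, and generalize (1) to

$$Y=X+g_1S+V_1,\qquad Z=X+g_2S+V_2, \tag{20}$$

with arbitrary real gains $g_1,g_2$ and $N_1\le N_2$. For $-1<\rho<1$ and real $\kappa$, put $P_\rho=P(1-\rho^2)$, $c_j=g_j+\rho\sqrt{P/Q}$, and

$$\Gamma_j=\frac12\log\frac{P_\rho(P_\rho+c_j^2Q+N_j)}{P_\rho Q(c_j-\kappa)^2+N_j(P_\rho+\kappa^2Q)},\qquad j=1,2. \tag{21}$$

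The capacity region is the closure of the set of nonnegative triples such that, for some $(\rho,\kappa)$,

$$R_0+R_1<\Gamma_1,\qquad R_1+R_2\le[\Gamma_1-\Gamma_2]^+.$$

*Proof:* Write $X=X_0+\rho\sqrt{P/Q}\,S$, where $X_0\sim N(0,P_\rho)$ is independent of $S$. Since $T=0$, we may take $U=X_0+\kappa S$. Then

$$I(U;Y)-I(U;S)=\frac12\log\frac{\mathrm{Var}(U|S)}{\mathrm{Var}(U|Y)}=\Gamma_1.$$

In the same way, $I(U;Z)-I(U;S)=\Gamma_2$. ∎

We now return to (1), where $c_1=c_2$. Put $Q_\rho=(\sqrt Q+\rho\sqrt P)^2$ and $\kappa=\alpha c_1$. By continuity we may ignore the value of $\rho$, if any, for which $Q_\rho=0$. Then (21) becomes Costa's function

$$\Gamma_j(\rho,\alpha)=\frac12\log\frac{P_\rho(P_\rho+Q_\rho+N_j)}{P_\rho Q_\rho(1-\alpha)^2+N_j(P_\rho+\alpha^2Q_\rho)}. \tag{22}$$

The maximizer $\alpha^*$ of $\Gamma_1$ and the positive zero $\beta_j$ of $\Gamma_j$ are

$$\alpha^*=\frac{P_\rho}{P_\rho+N_1},\qquad\beta_j=\frac{P_\rho}{P_\rho+N_j}\left(1+\sqrt{1+\frac{P_\rho+N_j}{Q_\rho}}\right). \tag{23}$$

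*Corollary 2:* For the channel (1) with $N_1<N_2$, let $\alpha_s=\mathrm{median}\{\alpha^*,\beta_2,1\}$ and $\alpha_k=\min\{\beta_1,1\}$. Then

$$C_{11}=\sup_\rho\ \big\{\Gamma_1(\rho,\alpha_s)-[\Gamma_2(\rho,\alpha_s)]^+\big\} \tag{24}$$

$$C_K=\sup_\rho\ \big\{\Gamma_1(\rho,\alpha_k)-\Gamma_2(\rho,\alpha_k)\big\}. \tag{25}$$

*Proof:* Fix $\rho$, and let

$$k(\alpha)=\frac{P_\rho Q_\rho(1-\alpha)^2}{P_\rho+\alpha^2Q_\rho}.$$

Up to an additive constant, $\Gamma_1-\Gamma_2$ equals $\frac12\log\frac{k+N_2}{k+N_1}$, which decreases with $k$.

If $\alpha<\alpha^*$, replace it by $2\alpha^*-\alpha$. This preserves $\Gamma_1$, and hence the product $(k+N_1)(P_\rho+\alpha^2Q_\rho)$. It increases $|\alpha|$, so it decreases $k$. If $\alpha>1$, replacing it by 1 improves both $\Gamma_1$ and $\Gamma_1-\Gamma_2$. We may thus assume that $\alpha^*\le\alpha\le1$. On this interval $\Gamma_1$ decreases and $\Gamma_1-\Gamma_2$ increases.

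Case 1: Secret message: $R_0=R_2=0$. We maximize $\min\{\Gamma_1,\Gamma_1-\Gamma_2\}$. The second term is the smaller one exactly when $\alpha<\beta_2$. The maximum is therefore at $\alpha_s$, which gives (24).

Case 2: Secret key: $R_0=R_1=0$. We maximize $\Gamma_1-\Gamma_2$ subject to $\Gamma_1>0$, that is, to $\alpha<\beta_1$. The supremum is the value at $\alpha_k$, which gives (25). ∎

For example, let $P=Q=N_1=1$ and $N_2=2$. Numerical maximization of (24) gives $C_{11}\approx0.316$ bit, at $\rho\approx0.34$. A Gaussian input independent of the state achieves $0.292$ bit, and the bound (6) is $0.347$ bit. Similarly, (25) gives $C_K\approx0.343$ bit, at $\rho\approx0.61$. The choice $U=X+S$ achieves $0.339$ bit, and the upper bound of Section III is $0.368$ bit.

The two dual problems of Section IV are both special cases. Taking $R_1=R_2=0$ in Corollary 1 gives Costa's formula (4). Taking $H_Y=H_Z=0$ and $R_0=R_1=0$ in Theorem 1, with $V_Y,V_Z$ independent of the states, gives the source formula (7).

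## VII. PROOF OF THEOREM 1

The idea of the code is to give the receiver as many codewords $U^n$ as it can distinguish with the help of the public link. Once the messages are fixed, enough codewords must remain to cover the state. Once the secrets and the public message are fixed, enough must remain to cover the eavesdropper's observation. These two requirements are (14) and (15).

We use two standard bounds. Let $\imath$ be the information density of a pair $(U^n,O^n)$. Draw $N$ codewords independently from the law of $U^n$, select one uniformly, and pass it through $p(o^n|u^n)$. For every $\tau$, the expected total variation between the output law given the codebook and the law of $O^n$ is at most [20, Sec. VII]

$$\Pr\{\imath>\tau\}+\tfrac12\sqrt{2^\tau/N}. \tag{26}$$

The expected error probability of threshold decoding is at most $\Pr\{\imath\le\tau\}+N2^{-\tau}$ [24].

For i.i.d. jointly Gaussian pairs with finite mutual information, $\imath$ is a sum of i.i.d. quadratic functions of Gaussian vectors, so Chernoff's bound applies. Hence (26) is exponentially small at rates above $I(U;O)$, and the error probability is exponentially small at rates below it.

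We begin with achievability. Let

$$a=I(U;S_2,Y),\qquad b=I(U;S_1),\qquad c=I(U;S_3,Z).$$

The capacity region is closed, and $a$ and $c$ vary continuously when $X$ is scaled. We may therefore assume that $E\|X\|^2<P$, that (14) holds, and that either $R_1+R_2<a-c$ or $R_1=R_2=0$. If $a=0$, then $R_1=R_2=0$ and $R_0<R_p$, and the public link suffices.

Otherwise, choose $0<\epsilon<a$ so small that $r=R_p+a-\epsilon$ satisfies $r-R_0-R_1>b$ and, if $R_1+R_2>0$, also $r-R_p-R_1-R_2>c$. Generate i.i.d. codewords $U^n(\ell)$ indexed by binary strings $\ell$ of length $nr$. We ignore rounding. The first $nR_1$ bits of $\ell$ represent $M_1$, and the next $nR_0$ represent $M_0$. The last $nR_p$ bits represent $J$, and the $nR_2$ bits before them represent $K$. The fields for $M_1$, $K$, and $J$ are disjoint.

Consider an ideal experiment in which $\ell$ is uniform, $(X^n,S_1^n)$ is drawn from $\prod_ip(x_i,s_{1,i}|U_i(\ell))$, and the remaining variables are produced by the model. Averaged over the codebook, each of the following is exponentially small:

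1. the total variation between the law of $(M_0,M_1,S_1^n)$ and its true law, since $r-R_0-R_1>b$;
2. if $R_1+R_2>0$, the total variation between the law of $(M_1,K,J,S_3^n,Z^n)$ and a uniform law on $(M_1,K,J)$ times $\prod_ip(s_{3,i},z_i)$, since $r-R_p-R_1-R_2>c$;
3. the probability of error in decoding $\ell$ from $(J,S_2^n,Y^n)$, since $r-R_p<a$;
4. the probability that $\sum_i\|X_i\|^2>nP$.

Fix a codebook for which their sum is exponentially small.

The actual encoder draws $(\ell,X^n)$ from the ideal conditional law given $(M_0,M_1,S_1^n)$. It sends zero in place of $X^n$ if the power constraint is violated. By items 1 and 4, the actual and ideal experiments are exponentially close in total variation. By item 3, the probability of error tends to zero.

By item 2, $(M_1,K)$ can be coupled to a uniform variable independent of $(J,S_3^n,Z^n)$ so that the two differ with exponentially small probability $\delta_n$. Fano's inequality bounds the left side of (13) by $n(R_1+R_2)\delta_n+h_2(\delta_n)$, where $h_2$ is the binary entropy function. This tends to zero, and achievability follows.

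We turn to the converse, under the weaker requirements stated in the theorem. The choice $U=X$, independent of $S_1$, shows that some $R_0>0$ is achievable. Given any achievable triple, we can devote a small fraction of the time to such a code and another small fraction to silence. It therefore suffices to treat triples with $R_0>0$ that are achieved with expected power strictly below $P$.

Let $W=(M_0,M_1,K)$. There is a sequence $\epsilon_n\to0$ such that $H(W|J,S_2^n,Y^n)$ and the left side of (13) are both at most $n\epsilon_n$. Since the messages are independent of the state,

$$\begin{aligned}
n(R_0+R_1)&\le H(W,J|S_1^n)\\
&=H(J)+H(W|J)-I(W,J;S_1^n)\\
&\le nR_p+I(W;S_2^n,Y^n|J)-I(W,J;S_1^n)+n\epsilon_n.
\end{aligned} \tag{27}$$

By the secrecy requirement,

$$\begin{aligned}
n(R_1+R_2)&\le H(W|J,S_3^n,Z^n)+n\epsilon_n\\
&\le I(W;S_2^n,Y^n|J)-I(W;S_3^n,Z^n|J)+2n\epsilon_n.
\end{aligned} \tag{28}$$

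Obtain $\Sigma$ from $\frac1n\sum_iE[\xi_i\xi_i^{\top}]$ by adding a positive multiple of the identity to the upper left block, so that this block has trace $P$. Then $\Sigma\succ0$, and Theorem 2 applies. For each $n$ it supplies a Gaussian $(U,X)$ with $E\|X\|^2=P$ such that

$$R_0+R_1\le R_p+I(U;S_2,Y)-I(U;S_1)+\epsilon_n$$

$$R_1+R_2\le I(U;S_2,Y)-I(U;S_3,Z)+2\epsilon_n.$$

Fix $0<\theta<1$. Since $R_0>0$, the triple $\theta(R_0,R_1,R_2)$ satisfies (14) for large $n$. It also satisfies (15), trivially so if $R_1+R_2=0$. Letting $\theta\to1$ completes the converse. ∎

Inequality (28) bounds the equivocation of all of $W$. Theorem 1 therefore also gives the rate–equivocation region sought in [3]. A message rate $R$ and an equivocation rate $R_e\le R$ lie in that region exactly when $(R-R_e,R_e,0)$ lies in the capacity region.

## VIII. PROOF OF THEOREM 2

The plan is to choose the Gaussian $U$ that comes closest to satisfying (18) and (19). Its optimality conditions produce the improved receiver described in Section IV. That receiver gives a bound on every code, and the bound shows that the chosen $U$ is good enough.

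We first normalize the observations. Write $S=S_1$. For $A\succeq0$, let

$$Y_{A,i}=D\xi_i+\tilde V_i,\qquad D^{\top}D=A, \tag{29}$$

where the $\tilde V_i$ are i.i.d. standard Gaussian vectors independent of $(W,J,\xi^n)$. The statistic $D^{\top}Y_{A,i}$ is sufficient, and it equals $A\xi_i$ plus noise of covariance $A$. All the mutual informations below therefore depend on $D$ only through $A$. In particular, $Y_{A+A'}$ is equivalent to the pair $(Y_A,Y_{A'})$ with independent noises.

Regressing $(V_Y,S_2)$ on $S$ and whitening the residual puts $(Y,S_2)$ in the form (29), with some matrix $A_Y$. Likewise $(Z,S_3)$ has a matrix $A_Z$. By block inversion, the upper left $p\times p$ blocks of these matrices are the two sides of (12). Thus

$$(A_Y-A_Z)_{XX}\succeq0. \tag{30}$$

For a finite-valued $O$, define

$$\phi(A|O)=\frac1nI(\xi^n;Y_A^n|O),\qquad f(A)=\frac12\log\det(I+\Sigma A).$$

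Then $\frac1nI(W;Y_A^n|J)=\phi(A|J)-\phi(A|W,J)$. Let $nx_0$ and $ny_0$ denote the left sides of (18) and (19). Both are finite.

Next we evaluate the Gaussian variable (17). Put

$$G=\begin{pmatrix}F\\I_q\end{pmatrix},\qquad\Pi=\begin{pmatrix}0&I_q\end{pmatrix},$$

so that $\Pi\xi=S$ and $\Pi G=I_q$. Also put

$$\Omega_Y=\Sigma^{-1}+A_Y,\qquad\Theta_Y=G^{\top}\Omega_YG+T, \tag{31}$$

and define $\Omega_Z$ and $\Theta_Z$ in the same way.

Given $(Y,S_2)$, the Gaussian vector $\xi$ has inverse covariance $\Omega_Y$. The first component of $U$ confines $\xi$ to a translate of the range of $G$, on which $S$ is a coordinate. The second adds $T$ to the inverse covariance of $S$. Hence $\mathrm{Cov}(S|U,S_2,Y)=\Theta_Y^{-1}$, and similarly for the eavesdropper. By (10), the bracketed terms in (18) and (19) are

$$x=f(A_Y)-\frac12\log\det(\Sigma_S\Theta_Y) \tag{32}$$

$$y=f(A_Y)-f(A_Z)+\frac12\log\frac{\det\Theta_Z}{\det\Theta_Y}. \tag{33}$$

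We must find $(F,T)$ with $x\ge x_0$ and $y\ge y_0$.

Let $\lambda>0$ and $\gamma=1+\lambda$. Up to an additive constant,

$$2(\lambda x+y)=\log\det\Theta_Z-\gamma\log\det\Theta_Y.$$

Call $(F,T)$ *$\lambda$-stationary* if it satisfies the first-order necessary conditions for maximizing this function over all $F$ and all $T\succeq0$. The condition on $F$ is that

$$\text{the first }p\text{ rows of }\ \gamma\Omega_YG\Theta_Y^{-1}-\Omega_ZG\Theta_Z^{-1}\ \text{ vanish.} \tag{34}$$

With $\Psi=\gamma\Theta_Y^{-1}-\Theta_Z^{-1}$, the condition on $T$ is that $\mathrm{tr}\,\Psi(T'-T)\ge0$ for all $T'\succeq0$. Equivalently,

$$\Psi\succeq0,\qquad\Psi T=T\Psi=0. \tag{35}$$

The argument uses three lemmas, whose proofs are given at the end of the section. The first is the channel coding part of the bound.

*Lemma 1:* If $0\preceq A\preceq A'$, then

$$0\le\phi(A'|W,J)-\phi(A|W,J)\le\phi(A'|J)-\phi(A|J)\le f(A')-f(A).$$

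The second is the source coding part. Adding $\lambda\Pi^{\top}\Theta\Pi$ to $A$ gives the observer a noisy copy of the state.

*Lemma 2:* Let $O=(W,J)$. For every $A\succeq0$ and every $q\times q$ matrix $\Theta\succ0$,

$$\phi(A|O)-\gamma\,\phi(A+\lambda\Pi^{\top}\Theta\Pi\,|O)-\frac\lambda nI(O;S^n)\le-\frac\lambda2\log\det(\Sigma_S\Theta)-\frac{\gamma q}2\log\gamma.$$

The third constructs the improved receiver.

*Lemma 3:* If $(F,T)$ is $\lambda$-stationary, there are matrices $A^+\succeq A_Y$ and $\Lambda\succeq0$, with $\Lambda G=0$, such that

$$A^+=A_Z+\Lambda+\lambda\Pi^{\top}\Theta_Z\Pi \tag{36}$$

$$f(A^+)=f(A_Y)+\frac12\log\frac{\det(\gamma\Theta_Z)}{\det\Theta_Y}. \tag{37}$$

The three terms of (36) are the three parts listed in Section IV.

Now let $(F,T)$ be $\lambda$-stationary and let $O=(W,J)$. Then

$$\begin{aligned}
\lambda x_0+y_0&=\gamma[\phi(A_Y|J)-\phi(A_Y|O)]-\phi(A_Z|J)+\phi(A_Z|O)-\tfrac\lambda nI(O;S^n)\\
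&\overset{(a)}\le\gamma[\phi(A^+|J)-\phi(A^+|O)]-\phi(A_Z|J)+\phi(A_Z+\Lambda|O)-\tfrac\lambda nI(O;S^n)\\
&\overset{(b)}\le\lambda\phi(A^+|J)+[\phi(A^+|J)-\phi(A_Z|J)]-\tfrac\lambda2\log\det(\Sigma_S\Theta_Z)-\tfrac{\gamma q}2\log\gamma\\
&\overset{(c)}\le\gamma f(A^+)-f(A_Z)-\tfrac\lambda2\log\det(\Sigma_S\Theta_Z)-\tfrac{\gamma q}2\log\gamma\\
&\overset{(d)}=\lambda x+y.
\end{aligned} \tag{38}$$

Here (a) is Lemma 1 for the pairs $A_Y\preceq A^+$ and $A_Z\preceq A_Z+\Lambda$. Step (b) is Lemma 2 with $A=A_Z+\Lambda$ and $\Theta=\Theta_Z$, using (36). Step (c) is Lemma 1 for the pairs $0\preceq A^+$ and $A_Z\preceq A^+$. Step (d) follows from (37), (32), and (33).

It remains to choose $(F,T)$. For $m\ge1$, minimize

$$2^{-m(x-x_0)}+2^{-m(y-y_0)} \tag{39}$$

over all $F$ and all $T\succeq0$. If $\sigma>0$ is the least eigenvalue of $\Sigma^{-1}$, then $\Theta_Y\succeq\sigma(I+F^{\top}F)+T$. Hence $x\to-\infty$ as $\|F\|+\|T\|\to\infty$, and the minimum is attained.

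At a minimizer, put $u=x-x_0$ and $v=y-y_0$. The gradient of (39) is a negative multiple of $\lambda\nabla x+\nabla y$, where $\lambda=2^{-mu}/2^{-mv}$. The minimizer is therefore $\lambda$-stationary, and (38) gives

$$u\,2^{-mu}+v\,2^{-mv}\ge0.$$

Since $t\,2^{-mt}\le1/m$ for every real $t$, each of the two terms is at least $-1/m$. Since also $t\,2^{-mt}\le t$ for every real $t$, we get $u\ge-1/m$ and $v\ge-1/m$.

As $m\to\infty$, the minimizers stay in the compact set where $x\ge x_0-1$. Any limit point has $x\ge x_0$ and $y\ge y_0$. This proves (18) and (19).

In the scalar case of the theorem, $A_Y$ has rank one and a positive upper left entry. It therefore has a null vector $w$ with $\Pi w=1$. Suppose that a stationary point had $T>0$. Then (35) would give $\gamma\Theta_Z=\Theta_Y$, so (37) and $A^+\succeq A_Y$ would force $A^+=A_Y$. By (36),

$$0=w^{\top}A^+w\ge\lambda\Theta_Z>0,$$

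a contradiction. Thus $T=0$ at every minimizer, and hence at the limit point. Only the three lemmas remain to be proved.

*Proof of Lemma 1:* Let $\Delta=A'-A$ and represent $Y_{A'}$ as $(Y_A,Y_\Delta)$. For $O=J$ or $O=(W,J)$,

$$\phi(A'|O)-\phi(A|O)=\frac1nI(\xi^n;Y_\Delta^n|Y_A^n,O)=\frac1nh(Y_\Delta^n|Y_A^n,O)-h(\tilde V),$$

where $\tilde V$ is the noise in one letter of $Y_\Delta$. The first two inequalities follow because mutual information is nonnegative and conditioning reduces entropy.

For the third, let $L$ be the regression matrix of $Y_\Delta$ on $Y_A$ when $\xi\sim N(0,\Sigma)$. For the actual $\xi^n$,

$$h(Y_\Delta^n|Y_A^n,J)\le\sum_{i=1}^nh(Y_{\Delta,i}-LY_{A,i}).$$

By (16), the average second moment matrix of these residuals is at most the Gaussian matrix $\mathrm{Cov}(Y_\Delta|Y_A)$. The maximum entropy bound and the concavity of $\log\det$ then bound $\phi(A'|J)-\phi(A|J)$ by the Gaussian value of $I(\xi;Y_\Delta|Y_A)$. This value is $f(A')-f(A)$. ∎

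*Proof of Lemma 2:* Let $\mu=\frac1nI(S^n;O,Y_A^n)$. Since $S^n$ is part of $\xi^n$, the chain rule gives

$$\mu\le\frac1nI(O;S^n)+\phi(A|O)<\infty. \tag{40}$$

The additional observation is $S_i'=(\lambda\Theta)^{1/2}S_i+V_i'$, with $V_i'$ standard Gaussian. Put

$$\nu=\phi(A+\lambda\Pi^{\top}\Theta\Pi\,|O)-\phi(A|O)=\frac1nh(S'^n|O,Y_A^n)-\frac q2\log2\pi e.$$

By (40), the left side of the lemma is at most $-\lambda\mu-\gamma\nu$.

Define $t>0$ by

$$\frac q2\log t=\frac12\log\det(\Sigma_S\Theta)-\mu.$$

Given $(O,Y_A^n)$, the sequence $\big((\lambda\Theta)^{1/2}S_i\big)_{i\le n}$ has conditional entropy $\frac{nq}2\log(2\pi e\lambda t)$.

The conditional entropy power inequality [25, Ch. 2] states that if $V$ is standard Gaussian in $\mathbb R^d$ and independent of $(\zeta,\omega)$, then

$$2^{2h(\zeta+V|\omega)/d}\ge2^{2h(\zeta|\omega)/d}+2\pi e.$$

With $d=nq$ it gives $\nu\ge\frac q2\log(1+\lambda t)$. Therefore,

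$$-\lambda\mu-\gamma\nu\le-\frac\lambda2\log\det(\Sigma_S\Theta)+\frac q2\big[\lambda\log t-\gamma\log(1+\lambda t)\big].$$

The weighted inequality of arithmetic and geometric means gives $(1+\lambda t)/\gamma\ge t^{\lambda/\gamma}$. The bracket is thus at most $-\gamma\log\gamma$. ∎

*Proof of Lemma 3:* Define

$$B=\Omega_YG\Theta_Y^{-1},\qquad\Xi=\gamma\Theta_Z-\Theta_Y,\qquad A^+=A_Y+B\,\Xi B^{\top}.$$

Inverting $\gamma\Theta_Y^{-1}\succeq\Theta_Z^{-1}$ shows that $\Xi\succeq0$, so $A^+\succeq A_Y$. Since $\Xi=\Theta_Z\Psi\Theta_Y$, condition (35) gives $\Xi\Theta_Y^{-1}T=0$. By (31), $B^{\top}G=I-\Theta_Y^{-1}T$. Hence

$$\Xi B^{\top}G=\Xi. \tag{41}$$

Using $\Omega_Y^{-1}B=G\Theta_Y^{-1}$ and (41), we obtain

$$\frac{\det(\Omega_Y+B\,\Xi B^{\top})}{\det\Omega_Y}=\det(I+\Xi B^{\top}\Omega_Y^{-1}B)=\det(I+\Xi\Theta_Y^{-1})=\frac{\det(\gamma\Theta_Z)}{\det\Theta_Y}.$$

This is (37).

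By (34), $\gamma B-\Omega_ZG\Theta_Z^{-1}=\Pi^{\top}\Phi$ for some $q\times q$ matrix $\Phi$. Multiplying on the left by $G^{\top}$ and using (31) and (35) gives

$$\Phi=\gamma(I-T\Theta_Y^{-1})-(I-T\Theta_Z^{-1})=\lambda I-T\Psi=\lambda I.$$

Define the symmetric matrix $\Lambda$ by (36). Since $A_Y-A_Z=\Omega_Y-\Omega_Z$ and $\Omega_YG=B\Theta_Y$, equation (41) yields

$$\begin{aligned}
\Lambda G&=B\Theta_Y+B\,\Xi-\Omega_ZG-\lambda\Pi^{\top}\Theta_Z\\
&=\big(\gamma B-\Omega_ZG\Theta_Z^{-1}-\lambda\Pi^{\top}\big)\Theta_Z=0.
\end{aligned}$$

Every $w\in\mathbb R^{p+q}$ can be written as $w=Gs+(z,0)$ with $s\in\mathbb R^q$ and $z\in\mathbb R^p$. Since $\Lambda G=0$ and $\Pi$ annihilates $(z,0)$,

$$w^{\top}\Lambda w=z^{\top}(A^+-A_Z)_{XX}\,z\ge z^{\top}(A_Y-A_Z)_{XX}\,z\ge0,$$

where the last step is (30). Thus $\Lambda\succeq0$. This proves Lemma 3 and completes the proof of Theorem 2. ∎

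## IX. CONCLUSION

For Gaussian channels that satisfy (12), the rates of ordinary messages, secret messages, and keys are determined by the two expressions

$$I(U;S_2,Y)-I(U;S_1)\qquad\text{and}\qquad I(U;S_2,Y)-I(U;S_3,Z)$$

with one Gaussian $U$. This gives the secrecy capacity, the key capacity, and the rate–equivocation region of the dirty paper channel (1) for all values of its parameters. Costa's theorem and the Gaussian source model are special cases.

Condition (12) enters only in the last step of Lemma 3. We have not determined the capacity region of the more general channels (11) that violate it, nor that of the discrete memoryless wiretap channel with noncausal state information.
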